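\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pos}{\mathbb{Z}_{\geq 0}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\oU}{\overline{U}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oB}{\overline{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\oint}{}
\renewcommand{\oint}{\mathcal{O}_{int}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
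\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\title{A Short Proof of the Tensor Product Decomposition\\
of Typical Crystals for $U_q(D(N,1))$, $U_q(B(N,1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the irreducible $U_q(D(N,1))$-modules $V(\lam)$ whose lowest weights are
$\lam=n_0\omega_0-\sum_{i=1}^N n_i\omega_i$ with all $n_i\in\pos$.
Suzuki showed that they have polarizable crystal bases, and decomposed the tensor
product of two typical ones. We give a short proof of both theorems.
The crystal base is built by a single induction on the number of odd generators,
from the crystal theory of $U_q(D(N))$ and the two relations of the odd node.
For typical $\lam$ it is the tensor product of a fixed crystal of columns with a
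$U_q(D(N))$-crystal, and the decomposition follows from associativity.

The same proof covers $U_q(B(N,1))$.
\end{abstract}

{\it keywords:} Crystal bases; Orthosymplectic quantum superalgebras; Polarizations;
Typical representations

\section{Introduction}

Crystal bases were introduced by Kashiwara \cite{Kas} for quantized enveloping algebras.
Benkart, Kang and Kashiwara \cite{BKK} adapted them to quantum superalgebras with an
isotropic odd simple root. They singled out a category $\oint$, proved a tensor product
rule in it, and treated the polynomial representations of $U_q(\mathfrak{gl}(m,n))$.
Zou \cite{Z} then found infinite dimensional $U_q(D(2,1;\alpha))$-modules with crystal bases.

For $U_q(D(N,1))$ and $U_q(B(N,1))$, Suzuki \cite{S} studied the irreducible modules
$V(\lam)$ with lowest weight
\begin{equation}\label{form}
 \lam=n_0\omega_0-\sum_{i=1}^N n_i\omega_i,\qquad n_0,\dots,n_N\in\pos .
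\end{equation}
He showed that $V(\lam)$ has a polarizable crystal base $B(\lam)$. His main theorem
decomposes $B(\lam')\otimes B(\lam)$ when both weights are \emph{typical}, which here means
$n_0\geq1$. His argument constructs an infinite dimensional spin module and locates the
fundamental representations in products of two spin modules. It then follows the $0$-arrows
through these products case by case, using results of Nakashima \cite{N} and Koga \cite{Ko}.
Kwon \cite{Kw1,Kw2} later proved the existence of crystal bases for a larger family of
orthosymplectic superalgebras, by means of super duality, a $q$-deformed Fock space and a new
class of tableaux.

\bigskip

The purpose of this paper is to reprove both theorems of Suzuki
(Theorems \ref{exist} and \ref{main}) by a direct argument. It needs no spin module or Fock
space, no tableau criterion, no super duality and no PBW basis, and it assumes no result of
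\cite{S}. We quote only standard facts on $D(N)$, $B(N)$ and their crystals, and the formal
properties of crystal bases in \cite[Section 2]{BKK}.

The idea is to grade $V(\lam)=\bigoplus_d M_d$ by the number of factors $e_0$. The odd
Kashiwara operator $\te_0$ is the lowest component of a $U_q(D(N))$-linear surjection
\[
 \phi:\bV\otimes M_d\longrightarrow M_{d+1},
\]
where $\bV$ is the vector representation. Every lowest element of the crystal of
$\bV\otimes M_d$ begins with the lowest letter of $\bV$, so on these elements $\phi$ is just
$\te_0$. The relation $e_0^2=0$ shows that some of them are killed (for atypical $\lam$, so
does the vanishing of $e_0$ on the lowest weight vector). The relation for $e_0f_0+f_0e_0$
shows that the others go to an orthonormal family at $q=0$. This gives the crystal base of
$M_{d+1}$. For typical $\lam$ the outcome is $B(\lam)=C\otimes\oB(\lam)$, where $\oB(\lam)$ is
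a $U_q(D(N))$-crystal, $C$ is a set of columns independent of $\lam$, and the $0$-arrows act
on $C$ alone. The main theorem is then the identity
\[
 \bigl(C\otimes\oB(\lam')\bigr)\otimes B(\lam)=C\otimes\bigl(\oB(\lam')\otimes B(\lam)\bigr).
\]

Several ingredients have earlier sources. The product shape of a typical crystal, and the use
of the fact that $0$-arrows act on a typical left factor, are Suzuki's
\cite[Proposition 8.2, Lemma 7.1]{S}. The adjoint action of a Levi subalgebra was used,
together with PBW bases, to construct crystal bases of Kac modules by Kwon \cite{Kw3} and of
parabolic Verma modules by Jang, Kwon and Uruno \cite{JKU}. Controlling a crystal lattice by a
polarization goes back to \cite{Kas}. Our columns are those of Kashiwara and Nakashima
\cite{KN} without the admissibility condition, as in Lecouvey \cite{L}. The contribution of
this paper is the induction in Theorem \ref{exist}, which yields the existence and the shape
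of the crystal together.

\bigskip

Sections 2 and 3 fix the definitions. Section 4 collects what we need about $U_q(D(N))$.
The crystal base is constructed in Section 5 and described for typical weights in Section 6.
Section 7 contains the main theorem, and Section 8 treats $U_q(B(N,1))$.

\section{The Algebra {\boldmath$U_q(D(N,1))$}}

Let $N\geq2$. Take a space with an orthogonal basis $\delta,\epsilon_1,\dots,\epsilon_N$, where
$(\delta,\delta)=1$ and $(\epsilon_j,\epsilon_j)=-1$. The simple roots are
\[
 \alpha_0=\delta-\epsilon_1,\qquad
 \alpha_i=\epsilon_i-\epsilon_{i+1}\quad(1\leq i<N),\qquad
 \alpha_N=\epsilon_{N-1}+\epsilon_N .
\]
Put $l_0=1$ and $l_i=-1$ for $i\geq1$, and define the coroots by
$l_i\langle h_i,\mu\rangle=(\alpha_i,\mu)$. Let $\omega_0=\delta,\omega_1,\dots,\omega_N$ be the
basis dual to the $h_i$. Set $P=\bigoplus\Z\omega_i$, $P^*=\bigoplus\Z h_i$ and
$a_{ij}=\langle h_i,\alpha_j\rangle$. Then $a_{01}=1$ and all other $a_{0j}$ vanish, except that
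$a_{02}=1$ when $N=2$. The signs that matter are
\begin{equation}\label{signs}
 l_0>0,\quad a_{00}=0,\qquad l_i<0,\quad a_{0i}\geq0\quad(i\geq1).
\end{equation}
Write $q_i=q^{l_i}$, $t_i=q^{l_ih_i}$, $p(0)=1$, and $p(i)=0$ for $i\geq1$.

\begin{defn}[\cite{Y}, \cite{BKK}]
The $\Q(q)$-algebra $U=U_q(D(N,1))$ has generators $e_i,f_i$ $(0\leq i\leq N)$, $q^h$
$(h\in P^*)$ and $\sigma$. The element $\sigma$ has square $1$, anticommutes with $e_0,f_0$ and
commutes with the other generators. The remaining relations are
\begin{gather*}
 q^0=1,\quad q^hq^{h'}=q^{h+h'},\quad
 q^he_iq^{-h}=q^{\langle h,\alpha_i\rangle}e_i,\quad
 q^hf_iq^{-h}=q^{-\langle h,\alpha_i\rangle}f_i,\\
 e_if_j-(-1)^{p(i)p(j)}f_je_i=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\qquad
 e_0^2=f_0^2=0,\\
 \sum_{k=0}^{n}(-1)^k\qbin{n}{k}_{q_i}x_i^{n-k}x_jx_i^k=0
 \qquad(x=e,f;\ i\geq1,\ j\neq i,\ n=1-a_{ij}).
\end{gather*}
The elements $\sigma$ and $q^h$ are group-like, and
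\[
 \Delta(e_i)=e_i\otimes t_i^{-1}+\sigma^{p(i)}\otimes e_i,\qquad
 \Delta(f_i)=f_i\otimes1+\sigma^{p(i)}t_i\otimes f_i .
\]
\end{defn}

Let $\eta$ be the anti-involution of $U$ which fixes $\sigma$ and $q^h$ and has
$\eta(e_i)=q_if_it_i^{-1}$, $\eta(f_i)=q_i^{-1}t_ie_i$. A \emph{polarization} of a module is a
symmetric bilinear form, possibly degenerate, with $(xu,u')=(u,\eta(x)u')$ for all $x$ in the
algebra.

The irreducible module $V(\lam)$ is generated by a vector $v_\lam$ of weight $\lam$ with
$\sigma v_\lam=v_\lam$ and $f_iv_\lam=0$ for all $i$. It is spanned by the monomials
$e_{i_1}\cdots e_{i_p}v_\lam$. By irreducibility, a vector of weight different from $\lam$ which
is killed by all $f_i$ is zero. The graded dual of $V(\lam)$, twisted by $\eta$, is again
irreducible with lowest weight $\lam$. This gives the usual polarization of $V(\lam)$, which we
normalize by $(v_\lam,v_\lam)=1$.

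\section{Crystal Bases in the Category {\boldmath$\oint$}}

\begin{defn}[{\cite[Definition 2.2]{BKK}}]\label{defoint}
A $U$-module $M$ belongs to $\oint$ if
\begin{itemize}
\item[(i)] $M=\bigoplus_{\mu\in P}M_\mu$ with finite dimensional weight spaces;
\item[(ii)] for each $i\geq1$, the subalgebra generated by $e_i,f_i,t_i^{\pm1}$ acts locally
 finitely;
\item[(iii)] $\langle h_0,\mu\rangle\geq0$ for every weight $\mu$ of $M$;
\item[(iv)] $e_0M_\mu=f_0M_\mu=0$ whenever $\langle h_0,\mu\rangle=0$.
\end{itemize}
\end{defn}

The Kashiwara operators are those of \cite[Section 2.3]{BKK}. Let $i\geq1$, and let $u$ be a
weight vector with $e_iu=0$ and $\langle h_i,\wt u\rangle=l$. Put
$u_k=q_i^{-k(l-k)}f_i^{(k)}u$ for $0\leq k\leq l$, where $f_i^{(k)}$ is the divided power, and
put $u_{-1}=u_{l+1}=0$. Then $\tf_iu_k=u_{k+1}$ and $\te_iu_k=u_{k-1}$. For the odd node,
\[
 \te_0=q_0^{-1}t_0e_0,\qquad \tf_0=f_0 .
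\]
Since $t_0$ commutes with $e_0$ and $f_0$, the defining relations give
\begin{equation}\label{odd}
 \te_0^{\,2}=0,\qquad
 \te_0\tf_0+\tf_0\te_0=\frac{1-t_0^2}{1-q_0^2},\qquad
 \eta(\te_0)=\tf_0 .
\end{equation}

\begin{rem}
The factors $q_i^{-k(l-k)}$ are not displayed in \cite{S}. They are part of the definition in
\cite{BKK} when $l_i<0$, and the tensor product rule that \cite{S} takes from \cite{BKK} refers
to this normalization.
\end{rem}

Let $A\subset\Q(q)$ be the local ring of functions regular at $q=0$.

\begin{defn}[{\cite[Definitions 2.3, 2.4, 2.10]{BKK}}]
A \emph{crystal lattice} of $M\in\oint$ is a free $A$-submodule $L$ which spans $M$, is the sum of
its weight components, and is stable under $\sigma$ and all $\te_i,\tf_i$. A \emph{crystal base}
is a pair $(L,\mathcal B)$ in which $L$ is a crystal lattice and $\mathcal B=B\cup(-B)$ for a
$\Q$-basis $B$ of $L/qL$ consisting of $\sigma$-homogeneous weight vectors. The operators
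$\te_i,\tf_i$ must preserve $\mathcal B\cup\{0\}$, with $\tf_ib=b'\iff b=\te_ib'$ for
$b,b'\in\mathcal B$. We write it as $(L,B)$, and regard $B=\mathcal B/\{\pm1\}$ as a colored
graph, the \emph{crystal}.

If a polarization satisfies $(L,L)\subset A$, it induces a form $(\cdot,\cdot)_0$ on $L/qL$. The
crystal base is \emph{polarizable} if $B$ is orthonormal for such a form.
\end{defn}

Put $\varepsilon_i(b)=\max\{n;\te_i^{\,n}b\neq0\}$ and $\varphi_i(b)=\max\{n;\tf_i^{\,n}b\neq0\}$.

\begin{prop}[{\cite[Propositions 2.8, 2.9, Lemma 2.7, Corollary 2.13]{BKK}}]\label{bkk}
Let $M,M'\in\oint$ have crystal bases $(L,B)$ and $(L',B')$.
\begin{itemize}
\item[(1)] $(L\otimes L',B\otimes B')$ is a crystal base of $M\otimes M'$. In its crystal, each
 operator acts on one factor of $b\otimes b'$. For $i\geq1$, $\te_i$ acts on $b$ exactly when
 $\varepsilon_i(b)>\varphi_i(b')$, and $\tf_i$ acts on $b$ exactly when
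 $\varepsilon_i(b)\geq\varphi_i(b')$. The operators $\te_0,\tf_0$ act on $b$ exactly when
 $\langle h_0,\wt b\rangle>0$.
\item[(2)] For any polarization of $M$ with $(L,L)\subset A$, the operators $\te_i$ and $\tf_i$
 on $L/qL$ are adjoint for $(\cdot,\cdot)_0$.
\item[(3)] If $B$ is connected and some weight space of $M$ has dimension one, then the crystal
 base of $M$ is unique up to a scalar.
\item[(4)] If both crystal bases are polarizable, then $M\otimes M'$ is completely reducible.
\end{itemize}
\end{prop}

\section{Crystal Bases and Polarizations for {\boldmath$U_q(D(N))$}}

Let $\oU\subset U$ be generated by the $e_i,f_i$ with $i\geq1$ and all $q^h$. This is $U_q(D(N))$
with an enlarged Cartan part, so that weights still lie in $P$. In this section $i\geq1$.
On a finite dimensional $\oU$-module, $\te_i$ and $\tf_i$ are Kashiwara's upper operators. They
are conjugate to the lower ones by a rescaling of the weight spaces, so the classical theory
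applies. In particular Proposition \ref{bkk}(1) and (2) hold for these modules. No signs are
needed here: we take the basis $B$ itself, together with $0$, to be stable under the operators.

\begin{prop}[{\cite[Chapter 5]{J}, \cite{Kas}}]\label{classical}
Let $\mu\in P$ satisfy $\langle h_i,\mu\rangle\leq0$ for all $i\geq1$.
\begin{itemize}
\item[(1)] The $\oU$-module $\oV(\mu)$ with one generator $v$ of weight $\mu$ and relations
 $f_iv=e_i^{1-\langle h_i,\mu\rangle}v=0$ is irreducible and finite dimensional. Its character
 is the classical one.
\item[(2)] It has a crystal base $(\oL(\mu),\oB(\mu))$ with $\oL(\mu)_\mu=Av$. The class $u_\mu$
 of $v$ is the only element of $\oB(\mu)$ killed by all $\tf_i$.
\item[(3)] A tensor product of two such crystals is a disjoint union of such crystals.
\end{itemize}
\end{prop}

A \emph{$\oU$-crystal} is a disjoint union, written $\oplus$, of crystals $\oB(\mu)$. An element
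is \emph{lowest} if it is killed by $\tf_1,\dots,\tf_N$. Each component has one lowest element
and is generated from it by the $\te_i$. When $\tf_i$ acts on the right factor of $b\otimes b'$,
we have $\varphi_i(b')>0$ and the result is nonzero. Hence
\begin{equation}\label{left}
 b\otimes b'\ \text{is lowest}\quad\Longrightarrow\quad b\ \text{is lowest}.
\end{equation}

The next lemma says that orthonormality can be tested on lowest elements.

\begin{lem}\label{test}
Let $X$ be a finite dimensional $\oU$-module with a crystal base $(L,B)$ and a polarization. Let
$B'$ be a union of components of $B$. For $b,b'\in B$ put $\chi(b,b')=1$ if $b=b'\in B'$, and
$\chi(b,b')=0$ otherwise. Suppose that the lowest elements $c\in B$ have representatives
$w_c\in L$ with
\[
 (w_c,w_{c'})\in\chi(c,c')+qA .
\]
Then $(L,L)\subset A$, and $(b,b')_0=\chi(b,b')$ for all $b,b'\in B$.
\end{lem}

\begin{proof}
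Take the least $r\geq0$ with $q^r(L,L)\subset A$, and let $\beta$ be the form on $L/qL$ induced
by $q^r(\cdot,\cdot)$. If $\tf_ib\neq0$, then $b=\te_i\tf_ib$, so Proposition \ref{bkk}(2) gives
\[
 \beta(b,b')=\beta(\tf_ib,\tf_ib').
\]
The bilinear extension of $\chi$ obeys the same rule. By induction on weights, a symmetric form
obeying this rule is determined by its values on pairs of lowest elements. If $r>0$, these values
of $\beta$ vanish, so $\beta=0$, contrary to the choice of $r$. Thus $r=0$ and $\beta=\chi$.
\end{proof}

\section{Crystal Base of {\boldmath$V(\lam)$}}

Fix $\lam$ as in (\ref{form}) and put $M=V(\lam)$. Let $M_d$ be the span of the monomials
$e_{i_1}\cdots e_{i_p}v_\lam$ with exactly $d$ factors $e_0$. The simple roots are linearly
independent, so $M=\bigoplus_{d\geq0}M_d$ is an orthogonal sum of $\oU$-modules. The element
$\sigma$ acts on $M_d$ by $(-1)^d$. For $i\geq1$ the vector $e_i^{n_i+1}v_\lam$ is killed by all
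$f_j$, hence is zero. Therefore $M_0=\oV(\lam)$.

Let $\bV=\oV(\alpha_0)$, with generator $\bv$ and crystal base $(\bL,\bB)$. The class of $\bv$ in
$\bB$ is called the letter $1$.

\begin{lem}\label{phi}
There is a $\oU$-linear surjection $\phi:\bV\otimes M_d\to M_{d+1}$ with
$\phi(\bv\otimes u)=\te_0u$.
\end{lem}

\begin{proof}
Let $\oU$ act on $U$ by the adjoint action:
\[
 \ad(q^h)y=q^hyq^{-h},\quad \ad(e_i)y=(e_iy-ye_i)t_i,\quad \ad(f_i)y=f_iy-t_iyt_i^{-1}f_i .
\]
Then the action map $U\otimes M\to M$ is $\oU$-linear. The element $t_0e_0$ has weight $\alpha_0$.
For $i\geq1$ and $n=1-a_{i0}$ we have
\begin{align*}
 \ad(f_i)(t_0e_0)&=q^{(\alpha_0,\alpha_i)}\,t_0(f_ie_0-e_0f_i)=0,\\
 \ad(e_i)^n(t_0e_0)&=q_i^{n(n-1)}\,t_0
 \Bigl(\sum_{k=0}^n(-1)^k\qbin{n}{k}_{q_i}e_i^{n-k}e_0e_i^k\Bigr)t_i^n=0 .
\end{align*}
The second line follows from the $q$-binomial theorem and the identity
$\ad(e_i)(t_0zt_i^k)=q_i^{n-1}t_0(e_iz-q_i^{2k+1-n}ze_i)t_i^{k+1}$ for $z\in U$.
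By Proposition \ref{classical}(1), $\bv\mapsto\te_0$ extends to a $\oU$-linear map $\bV\to U$.
Composing with the action gives $\phi$. Its image is a $\oU$-submodule of $M_{d+1}$ containing
$e_0M_d$, so it is all of $M_{d+1}$.
\end{proof}

\begin{lem}\label{integrable}
The module $M$ belongs to $\oint$, and $\langle h_0,\mu\rangle\geq n_0$ for all its weights $\mu$.
\end{lem}

\begin{proof}
By Lemma \ref{phi} each $M_d$ is finite dimensional, which gives (i) and (ii). On the weight of a
monomial $e_{i_1}\cdots e_{i_p}v_\lam$, the coroot $h_0$ takes the value
$n_0+\sum_sa_{0i_s}\geq n_0$. This gives (iii).

Suppose that this value is $0$. Then $n_0=0$, so $e_0v_\lam$ is killed by all $f_j$ and is zero.
Also $a_{0i_s}=0$ for all $s$, so $e_0$ commutes with every $e_{i_s}$. Hence $e_0$ kills the
monomial, and the monomial is itself zero if some $i_s=0$. If no $i_s$ is $0$, then $f_0$ commutes
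with every $e_{i_s}$ and kills the monomial too. This gives (iv).
\end{proof}

\begin{defn}\label{Bd}
We define $\oU$-crystals $B_0=\oB(\lam)$ and $B_{d+1}\subset\bB\otimes B_d$ recursively. An element
$b\in B_d$ \emph{begins with $1$} if $d\geq1$ and $b=1\otimes b'$ with $b'\in B_{d-1}$. It is
\emph{free} if it does not begin with $1$ and $\langle h_0,\wt b\rangle>0$. By (\ref{left}), the
lowest element of each component of $\bB\otimes B_d$ has the form $1\otimes b$. Let $B_{d+1}$ be
the union of the components for which this $b$ is free.
\end{defn}

\begin{thm}\label{exist}
For every $\lam$ as in (\ref{form}), $V(\lam)$ has a polarizable crystal base, and every crystal
base of $V(\lam)$ is a scalar multiple of it. Its crystal is connected and equals
$B(\lam)=\bigsqcup_{d\geq0}B_d$, with
\begin{equation}\label{zero}
 \te_0b=\begin{cases}1\otimes b&\text{if $b$ is free},\\0&\text{otherwise},\end{cases}
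 \qquad
 \tf_0b=\begin{cases}b'&\text{if $b=1\otimes b'$ begins with $1$},\\0&\text{otherwise}.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Put $L_{-1}=0$ and $B_{-1}=\emptyset$. We construct lattices $L_d\subset M_d$, and identify $B_d$
with a basis of $L_d/qL_d$, so that the following hold.
\begin{itemize}
\item[(a$_d$)] $(L_d,B_d)$ is a crystal base of the $\oU$-module $M_d$, $(L_d,L_d)\subset A$, and
 $B_d$ is orthonormal.
\item[(b$_d$)] $\te_0L_{d-1}\subset L_d$ and $\tf_0L_d\subset L_{d-1}$. An element $b\in B_{d-1}$
 is free if and only if $1\otimes b\in B_d$. The formulas (\ref{zero}) hold for $\te_0$ on
 $B_{d-1}$ and for $\tf_0$ on $B_d$.
\end{itemize}
For $L_0=\oL(\lam)$, (a$_0$) follows from Lemma \ref{test} and $(v_\lam,v_\lam)=1$, and (b$_0$)
holds because $f_0M_0=0$. Assume that the construction is done up to degree $d$.

\medskip
\emph{Step 1: the action of $\te_0$.}
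Represent each $b\in B_d$ by a weight vector $w_b\in L_d$. If $b$ begins with $1$, choose $w_b$ in
$\te_0L_{d-1}$, as (b$_d$) allows. We claim that
\begin{align}
 \te_0w_b&=0&&\text{if $b$ is not free},\label{dead}\\
 (\te_0w_b,\te_0w_{b'})&\in\delta_{bb'}+qA&&\text{if $b$ and $b'$ are free}.\label{alive}
\end{align}
The first assertion follows from $\te_0^{\,2}=0$ if $b$ begins with $1$, and from
Definition \ref{defoint}(iv) if $\langle h_0,\wt b\rangle=0$. For the second, put
$m=\langle h_0,\wt b'\rangle\geq1$. By (\ref{odd}),
\[
 (\te_0w_b,\te_0w_{b'})=\frac{1-q_0^{2m}}{1-q_0^2}\,(w_b,w_{b'})-(\tf_0w_b,\tf_0w_{b'}).
\]
The fraction lies in $1+qA$, and $\tf_0w_b,\tf_0w_{b'}\in qL_{d-1}$ by (b$_d$). This proves
(\ref{alive}).

\medskip
\emph{Step 2: proof of {\rm(a$_{d+1}$)}.}
Put $L_{d+1}=\phi(\bL\otimes L_d)$. Since $\phi$ is $\oU$-linear and surjective, this is a crystal
lattice of the $\oU$-module $M_{d+1}$. The reduction $\bar\phi$ of $\phi$ modulo $q$ maps onto
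$L_{d+1}/qL_{d+1}$ and commutes with $\te_i,\tf_i$ for $i\geq1$.

Pull the polarization of $M_{d+1}$ back to $\bV\otimes M_d$ by $\phi$. A lowest element
$1\otimes b$ of $\bB\otimes B_d$ is represented by $\bv\otimes w_b$, whose image is $\te_0w_b$. By
(\ref{dead}) and (\ref{alive}), Lemma \ref{test} applies with $B'=B_{d+1}$. Hence
$(L_{d+1},L_{d+1})\subset A$, and $\bar\phi$ sends $B_{d+1}$ to an orthonormal family. By
(\ref{dead}), $\bar\phi$ kills the lowest element of every other component, and therefore the whole
component. So the orthonormal family spans $L_{d+1}/qL_{d+1}$. Identifying it with $B_{d+1}$, we
obtain (a$_{d+1}$).

\medskip
\emph{Step 3: proof of {\rm(b$_{d+1}$)}.}
We have $\te_0L_d=\phi(\bv\otimes L_d)\subset L_{d+1}$ and $\te_0b=\bar\phi(1\otimes b)$ for
$b\in B_d$. By Step 2, this element is $1\otimes b$ if $1\otimes b\in B_{d+1}$, and is $0$
otherwise. By Step 1, it is nonzero exactly when $b$ is free.

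The Gram matrix of the $w_b$ is invertible over $A$, so $L_d=\{u\in M_d;(u,L_d)\subset A\}$. Since
\[
 (\tf_0L_{d+1},L_d)=(L_{d+1},\te_0L_d)\subset A,
\]
we get $\tf_0L_{d+1}\subset L_d$. Modulo $q$, the map $\tf_0$ is the transpose of $\te_0$ in the
orthonormal bases $B_d$ and $B_{d+1}$. This is the second formula in (\ref{zero}), and the induction
is complete.

\medskip
Thus $(\bigoplus L_d,\bigsqcup B_d)$ is a polarizable crystal base. For $d\geq1$, every lowest
element of $B_d$ begins with $1$, so $\tf_0$ joins it to $B_{d-1}$. Hence the crystal is connected,
and Proposition \ref{bkk}(3) gives uniqueness.
\end{proof}

\section{Crystals of Typical Representations}

The module $\bV$ is the vector representation of $U_q(D(N))$ with its weights shifted by $\delta$.
Its crystal consists of letters $j$ and $\bar j$ $(1\leq j\leq N)$, of weights $\delta-\epsilon_j$
and $\delta+\epsilon_j$. Writing $x\xrightarrow{i}y$ for $\te_ix=y$, its arrows are
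\begin{gather}
 j\xrightarrow{j}j+1,\qquad \overline{j+1}\xrightarrow{j}\bar j\qquad(1\leq j<N),\label{arrows}\\
 N-1\xrightarrow{N}\overline N,\qquad N\xrightarrow{N}\overline{N-1}.\label{arrowsD}
\end{gather}
Write $x\preceq y$ if a directed path leads from $x$ to $y$. The least letter is $1$, and
$N,\overline N$ is the only incomparable pair. Let $R\cong\oB(2\alpha_0)$ be the component of
$1\otimes1$ in $\bB\otimes\bB$. Its description is well known \cite{KN}; the proof below includes the
small ranks.

\begin{lem}\label{row}
$R=\{x\otimes y;\ y\preceq x\}$.
\end{lem}

\begin{proof}
Let $R'$ be the right hand side, and let $x\otimes y\in R'$ differ from $1\otimes1$. If $y\prec x$,
choose $i$ with $y\preceq\tf_ix$. Then $\tf_i(x\otimes y)\in R'$, whichever factor $\tf_i$ acts on. If
$y=x$, choose $i$ with $\tf_ix\neq0$. Then $\varepsilon_i(x)=0$, so
$\tf_i(x\otimes x)=x\otimes\tf_ix\in R'$. By induction on weights, $R'\subset R$. Both sets have
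$\binom{|\bB|+1}{2}-1$ elements, this being the dimension of the space of traceless symmetric
$2$-tensors.
\end{proof}

\begin{defn}
A \emph{column} is a word $x_1\otimes\cdots\otimes x_d\in\bB^{\otimes d}$, $d\geq0$, with
$x_s\otimes x_{s+1}\notin R$ for all $s$. Let $C_d$ be the set of columns of length $d$, and let
$C=\bigsqcup_dC_d$. The complement of $R$ is a union of components, so $C_d$ is a union of
components of $\bB^{\otimes d}$.

For a $\oU$-crystal $Y$, let $K(Y)$ be the $\oU$-crystal $C\otimes Y$ with the following
$0$-arrows. If the column $c$ does not begin with $1$, then $1\otimes c$ is a column by
Lemma \ref{row}, and we set
\[
 \te_0(c\otimes b)=(1\otimes c)\otimes b,\qquad \tf_0((1\otimes c)\otimes b)=c\otimes b
 \qquad(b\in Y).
\]
All other values of $\te_0$ and $\tf_0$ are $0$.
\end{defn}

\begin{prop}\label{typical}
If $\lam$ is typical, then $B(\lam)=K(\oB(\lam))$.
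\end{prop}

\begin{proof}
By Lemma \ref{integrable}, an element is free exactly when it does not begin with $1$. Suppose that
$B_d=C_d\otimes\oB(\lam)$, as is the case for $d=0$. Both $B_{d+1}$ and $C_{d+1}\otimes\oB(\lam)$ are
unions of components of $\bB\otimes C_d\otimes\oB(\lam)$. A lowest element $1\otimes c\otimes b$ lies in
either of them exactly when $c$ does not begin with $1$. So the two coincide. The $0$-arrows agree by
(\ref{zero}).
\end{proof}

It remains to decompose $C$. We use the labels of \cite{S}.

\begin{ntn}
Let $\Lam_1,\dots,\Lam_N$ be the fundamental weights of $D(N)$. For $\mu\in P$ put
$\mu_{cl}=\sum_{i\geq1}\langle h_i,\mu\rangle\Lam_i$, and for $\Lam=\sum m_i\Lam_i$ put
$\Lam_{su}=\sum m_i\omega_i$. Thus $\mu=(\mu_{cl})_{su}+\langle h_0,\mu\rangle\omega_0$. Let
\[
 \Xi_k=(\epsilon_1+\dots+\epsilon_k)_{cl}\quad(0\leq k\leq N),\qquad
 \Xi_N'=(\epsilon_1+\dots+\epsilon_{N-1}-\epsilon_N)_{cl},
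\]
and $W=\{-\Xi_0,\dots,-\Xi_N,-\Xi_N'\}$. To $\nu\in W$ attach the integers $z^i(\nu)$,
$1\leq i\leq i_\nu$, of the following table.
\[
\begin{array}{c|c|c|c}
 \nu&i_\nu&z^1(\nu)&z^2(\nu)\\\hline
 -\Xi_0&2&1&2N+1\\
 -\Xi_k\ (1\leq k<N)&2&k&2N-k\\
 -\Xi_N,\ -\Xi_N'&1&N&
\end{array}
\]
\end{ntn}

\begin{prop}\label{columns}
As a $\oU$-crystal,
\[
 C\cong\bigoplus_{\nu\in W}\bigoplus_{i=1}^{i_\nu}\bigoplus_{n\in\pos}
 \oB\bigl(\nu_{su}+(z^i(\nu)-1+2n)\omega_0\bigr).
\]
\end{prop}

\begin{proof}
By Lemma \ref{row}, a column consists of a strictly increasing word in $1,\dots,N-1$, then an
alternating word in $N,\overline N$, then a strictly increasing word in $\overline{N-1},\dots,\bar1$.
An alternating word is uniquely of the form $\overline N^{\,s}(N\overline N)^nN^t$ with
$s,t\in\{0,1\}$ and $n\geq0$, and $N\overline N$ has weight $2\delta=2\omega_0$. Hence
\begin{equation}\label{char}
 \ch C=\sum_{n\geq0}e^{2n\omega_0}\prod_{x\in\bB}(1+e^{\wt x}).
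\end{equation}
The product is the character of the exterior algebra of the classical vector representation, with
the weights of $\bigwedge^p$ shifted by $p\delta$. For $k<N$, the powers $\bigwedge^k$ and
$\bigwedge^{2N-k}$ are irreducible with lowest weight $-\Xi_k$. The power $\bigwedge^N$ is the sum of
two irreducibles, with lowest weights $-\Xi_N$ and $-\Xi_N'$ \cite[Theorem 19.2]{FH}.

Now $h_0$ takes the value $1$ on $\delta$ and on $\epsilon_1$, and $0$ on the other $\epsilon_j$. Its
value on a shifted lowest weight of $\bigwedge^p$ is therefore $p-1$ for $0<p<2N$, and $p$ for
$p=0,2N$. These are the numbers $z^i(\nu)-1$. Each $C_d$ is a finite $\oU$-crystal, so it is
determined by its character, and the assertion follows.
\end{proof}

\section{Tensor Products of Typical Crystals}

\begin{prop}\label{assoc}
Let $\lam,\lam'$ be as in (\ref{form}), with $\lam'$ typical. Write
$\oB(\lam')\otimes B(\lam)\cong\bigoplus_s\oB(\mu_s)$ as a $\oU$-crystal. Then every $\mu_s$ is typical,
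and
\[
 B(\lam')\otimes B(\lam)\cong\bigoplus_sB(\mu_s).
\]
\end{prop}

\begin{proof}
By Lemma \ref{integrable}, $h_0$ is positive on all weights of $B(\lam')$ and nonnegative on all
weights of $B(\lam)$. So each $\mu_s$ is typical, and $\te_0,\tf_0$ always act on the left factor of
$B(\lam')\otimes B(\lam)$. Proposition \ref{typical} and the associativity of the tensor product of
$\oU$-crystals give
\[
 B(\lam')\otimes B(\lam)=K\bigl(\oB(\lam')\otimes B(\lam)\bigr)
 \cong\bigoplus_sK(\oB(\mu_s))=\bigoplus_sB(\mu_s).\qedhere
\]
\end{proof}

We now put this in the form given in \cite{S}. For an antidominant weight $\Lam$ of $D(N)$, let
$\oB(\Lam)$ be the $U_q(D(N))$-crystal with lowest weight $\Lam$. By (\ref{left}), the lowest element
of a component $\oB(\mu)$ of $\oB(\Lam')\otimes\oB(\Lam)$ is
$u_{\Lam'}\otimes\te_{i_1}\cdots\te_{i_p}u_\Lam$ for some $i_s\geq1$. Put
\[
 a(\mu)=\langle h_0,\alpha_{i_1}+\dots+\alpha_{i_p}\rangle .
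\]
This is the number of $s$ with $i_s=1$, or with $i_s\in\{1,2\}$ for $D(2,1)$, as in \cite{S}.
Evaluating $h_0$ on the lowest elements gives
\begin{equation}\label{lift}
 \oB(\Lam'_{su}+m'\omega_0)\otimes\oB(\Lam_{su}+m\omega_0)
 \cong\bigoplus_\mu\oB\bigl(\mu_{su}+(m+m'+a(\mu))\omega_0\bigr),
\end{equation}
where the sum is over the components of $\oB(\Lam')\otimes\oB(\Lam)$.

\begin{thm}[Main Theorem]\label{main}
Let $\lam=-\sum_{i=1}^Nn_i\omega_i$ and $\lam'=-\sum_{i=1}^Nn_i'\omega_i$ with $n_i,n_i'\in\pos$, and
let $r,r'\geq1$ be integers. For $\nu\in W$, decompose the $U_q(D(N))$-crystals
\[
 \oB(\nu)\otimes\oB(\lam_{cl})\cong\bigoplus_j\oB(\mu^j),\qquad
 \oB(\lam'_{cl})\otimes\oB(\mu^j)\cong\bigoplus_k\oB(\mu^j_k),
\]
and let $a(\mu^j)$, $a(\mu^j_k)$ refer to these two products. Then
\begin{multline*}
 B(\lam'+r'\omega_0)\otimes B(\lam+r\omega_0)\cong
 \bigoplus_{\nu\in W}\bigoplus_{n\in\pos}\bigoplus_{i=1}^{i_\nu}\bigoplus_j\bigoplus_k\\
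 B\Bigl((\mu^j_k)_{su}+\bigl\{z^i(\nu)+a(\mu^j)+a(\mu^j_k)+2n+r+r'-1\bigr\}\omega_0\Bigr).
\end{multline*}
\end{thm}

The case $r=r'=1$ is the Main Theorem of \cite{S}. As there, the weights $\mu^j$ and $\mu^j_k$ can be
listed by Nakashima's rule \cite{N}, but the proof does not use it.

\begin{proof}
By Propositions \ref{assoc} and \ref{typical}, it suffices to decompose the $\oU$-crystal
\[
 \oB(\lam'+r'\omega_0)\otimes\bigl(C\otimes\oB(\lam+r\omega_0)\bigr).
\]
Insert the decomposition of $C$ from Proposition \ref{columns}. By (\ref{lift}), the summand
$(\nu,i,n)$ contributes to the inner product the components with lowest weights
\[
 (\mu^j)_{su}+\{z^i(\nu)-1+2n+r+a(\mu^j)\}\omega_0 .
\]
A second application of (\ref{lift}) replaces $\mu^j$ by the $\mu^j_k$ and adds $r'+a(\mu^j_k)$ to the
coefficient of $\omega_0$.
\end{proof}

\begin{cor}\label{modules}
For all $\lam,\lam'$ as in (\ref{form}), the module $V(\lam')\otimes V(\lam)$ is completely reducible.
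The decompositions in Proposition \ref{assoc} and Theorem \ref{main} hold for the modules as well, up
to the sign of $\sigma$ on each summand.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{exist} and Proposition \ref{bkk}(4). All weights lie in
$\lam+\lam'+\sum_i\pos\alpha_i$, so the summands are irreducible lowest weight modules. Their
multiplicities are determined by the character, by induction on the height of the lowest weight.
\end{proof}

\begin{ex}
For $U_q(D(2,1))$, the crystal $B(\omega_0)$ consists of the words formed by an optional $1$, an
alternating word in $2,\bar2$, and an optional $\bar1$. The $0$-arrows add or remove the initial $1$.
Theorem \ref{main} reads
\begin{align*}
 B(\omega_0)\otimes B(\omega_0)\cong\bigoplus_{n\in\pos}\Bigl(
 &B((2n+2)\omega_0)\oplus B((2n+6)\omega_0)\\
 {}\oplus{}&B(-\omega_1-\omega_2+(2n+2)\omega_0)\oplus B(-\omega_1-\omega_2+(2n+4)\omega_0)\\
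 {}\oplus{}&B(-2\omega_1+(2n+3)\omega_0)\oplus B(-2\omega_2+(2n+3)\omega_0)\Bigr).
\end{align*}
\end{ex}

\section{The Case of {\boldmath$U_q(B(N,1))$}}

Let $N\geq1$. The algebra $U_q(B(N,1))$ is defined as in Section 2, with the changes
\begin{gather*}
 (\delta,\delta)=2,\qquad(\epsilon_j,\epsilon_j)=-2,\qquad\alpha_N=\epsilon_N,\\
 l_0=2,\qquad l_1=\dots=l_{N-1}=-2,\qquad l_N=-1 .
\end{gather*}
Here $a_{01}=1$ is the only nonzero $a_{0j}$, and $\oU$ is $U_q(B(N))$ with an enlarged Cartan part.
Put $\Xi_k=(\epsilon_1+\dots+\epsilon_k)_{cl}$ and $W=\{-\Xi_0,\dots,-\Xi_N\}$. Let $i_\nu=2$ for all
$\nu\in W$, and
\[
 \bigl(z^1(\nu),z^2(\nu)\bigr)=
 \begin{cases}(1,\ 2N+2)&\text{if }\nu=-\Xi_0,\\
 (k,\ 2N+1-k)&\text{if }\nu=-\Xi_k,\ 1\leq k\leq N.\end{cases}
\]

\begin{thm}
With these data, Theorems \ref{exist} and \ref{main}, Propositions \ref{typical}, \ref{columns} and
\ref{assoc}, and Corollary \ref{modules} hold for $U_q(B(N,1))$.
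\end{thm}

\begin{proof}
Sections 3--5 use only the signs (\ref{signs}), the linear independence of the simple roots, and the
fact that $\oU$ is of finite type. They apply unchanged. In Sections 6 and 7 the type enters only
through Lemma \ref{row} and Proposition \ref{columns}, which we now check.

The crystal $\bB$ has one more letter $0$, of weight $\delta$. Its arrows are (\ref{arrows}) and, in
place of (\ref{arrowsD}), $N\xrightarrow{N}0\xrightarrow{N}\overline N$. The order $\preceq$ is total,
and Lemma \ref{row} becomes
\[
 R=\{x\otimes y;\ y\preceq x\}\setminus\{0\otimes0\}.
\]
The same proof applies once we know that the chosen step never lands on $0\otimes0$. It could do so
only from $\overline N\otimes0$, but $\tf_N(\overline N\otimes0)=\overline N\otimes N$. In particular
$1\otimes y\in R$ only for $y=1$, which is what the definition of $K$ and Proposition \ref{typical}
require.

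A column is now a weakly increasing word in which only $0$ may be repeated. Since
$\sum_{m\geq0}e^{m\delta}=(1+e^\delta)\sum_{n\geq0}e^{2n\delta}$, formula (\ref{char}) still holds. For
$0\leq k\leq N$, the powers $\bigwedge^k$ and $\bigwedge^{2N+1-k}$ of the vector representation are
irreducible with lowest weight $-\Xi_k$ \cite[Theorem 19.14]{FH}. The value of $h_0$ on the shifted
lowest weight of $\bigwedge^p$ is $p-1$ for $0<p<2N+1$, and $p$ for $p=0,2N+1$. These are again the
numbers $z^i(\nu)-1$, so Proposition \ref{columns} holds.
\end{proof}

\end{document}
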